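\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{mainthm}{The Main Theorem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rp}{{\mathbb R}P}
\newcommand{\sq}{\operatorname{Sq}^1}
\newcommand{\BPL}{B\mathrm{PL}}
\newcommand{\BTOP}{B\mathrm{TOP}}

\begin{document}

\title{Nontriangulable aspherical manifolds\\ from a flat $5$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manolescu proved that there are nontriangulable manifolds in every dimension $\ge 5$. Davis, Fowler and Lafont then found closed aspherical examples in every dimension $\ge 6$, by hyperbolizing pieces of the Galewski--Stern manifolds. We give a short proof of their theorem. The product of a Klein bottle and a $3$-torus is given two different PL structures. Each bounds an aspherical PL manifold, and a Mayer--Vietoris argument shows that the union of these two manifolds has no triangulation. The construction involves no homology spheres or homology manifolds, and no characteristic class has to be followed through a hyperbolization.
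\smallskip

\noindent
\textbf{AMS classification numbers}. Primary: 57Q15, 57Q25. Secondary: 20F65.
\end{abstract}

\section{Introduction}

The homotopy fiber of $\BPL\to\BTOP$ is a $K(\zz/2,3)$. This theorem of Kirby and Siebenmann \cite{ks} means that there is a single obstruction, $\Delta(M)\in H^4(M)$, to lifting the stable tangent bundle of a topological manifold $M$ to $\BPL$. (Coefficients are in $\zz/2$ unless otherwise indicated.) A PL structure on $M$ determines a lift. Two PL structures therefore have a \emph{difference class} in
\[
H^3(M)\cong H^4(M\times I,M\times\partial I),
\]
namely, the obstruction to extending their lifts from the two ends of $M\times I$ to the whole cylinder. It is also called the Casson--Sullivan invariant. We need the following part of the Kirby--Siebenmann classification (\cite[Essay IV, \S10 and Essay V, \S5]{ks}; see also the introduction to \cite{rudyak}).
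\begin{enumerate}
\item[(A)] \emph{If $M$ is a closed PL manifold of dimension $\ge5$, then each element of $H^3(M)$ is the difference class between the given PL structure and some PL structure on the same topological manifold.}
\end{enumerate}

A manifold is \emph{triangulable} if it is homeomorphic to a simplicial complex, which need not be a PL manifold. Galewski--Stern \cite{gsannals} and Matumoto \cite{matumoto} reduced the triangulation problem in dimensions $\ge5$ to a question about homology $3$-spheres. Manolescu \cite{mano} answered that question, and so proved that closed nontriangulable manifolds exist in all these dimensions. On the other hand, by \cite[Theorem 2.1]{gsuniversal}, there would be no such manifolds if even one closed manifold with $\sq\Delta\neq0$ were triangulable. This gives the usual criterion.
\begin{enumerate}
\item[(B)] \emph{A closed manifold $M$ of dimension $\ge5$ with $\sq\Delta(M)\ne0$ is not triangulable.}
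\end{enumerate}

The first aspherical nontriangulable manifolds were $4$-dimensional. Davis and Januszkiewicz \cite{dj} obtained them from the $E_8$ plumbing by means of Gromov's hyperbolization \cite{gromov}. To reach dimension $6$, Davis, Fowler and Lafont \cite{dfl} begin with a polyhedral homology $5$-manifold with boundary, which Galewski and Stern had assembled from the same plumbing and several cones. They multiply it by a circle, hyperbolize, and use Edwards' characterization theorem to recognize a topological manifold. They follow a polyhedral version of $\Delta$ through these steps. Finally, they put a PL structure on the boundary, fill it in by relative hyperbolization, and apply (B).

We show that only this final stage is needed. Instead of storing the obstruction in the singularities of a polyhedron, we use (A) to put it in the gluing map between two PL manifolds. If the two PL structures on the common boundary have difference class $x$, then $\Delta$ of the union is the Mayer--Vietoris coboundary of $x$. The boundary and the class $x$ are ours to choose, so the one computation can be made in a product of a Klein bottle and circles.

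Gluing aspherical pieces by a homeomorphism that does not respect their triangulations is an idea taken from \cite{dfl}. Earlier, Block--Weinberger \cite{bw} and Cappell--Weinberger--Yan \cite[\S2, Step 2]{cwy} had used relative hyperbolization to glue aspherical fillings of a standard and an exotic involution on a torus. Our construction follows their pattern, with PL structures in place of involutions. It gives a new proof of the following result.

\begin{mainthm}[Davis--Fowler--Lafont \cite{dfl}]
Closed aspherical manifolds that are not triangulable exist in every dimension $n\ge6$.
\end{mainthm}

\section{The construction}

\paragraph{A flat $\boldsymbol{5}$-manifold.}
Let $K$ be the Klein bottle and put
\[
V:=K\times S^1\times S^1\times S^1 .
\]
This is a closed aspherical $5$-manifold. Let $t_1,t_2,t_3\in H^1(V)$ be the classes of the three circle factors, and let $p:V\to S^1$ be the projection to the last one. Since $K=\rp^2\#\rp^2$, there is a class $b\in H^1(K)$ with $b^2\neq0$. Put $x:=b\,t_1t_2\in H^3(V)$. As $\sq t_i=t_i^2=0$, the Cartan formula gives $\sq x=b^2t_1t_2$. Hence
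\begin{equation}\label{e:number}
\langle t_3\,\sq x,[V]\rangle=1 .
\end{equation}
Write $V_0$ for $V$ with its product PL structure. By (A), there is a second PL structure $V_1$ on $V$ whose difference class from $V_0$ is $x$.

\paragraph{Bordism.}
We claim that $V_1$ bounds a compact connected PL manifold $W$ over which $p$ extends.

We use the Conner--Floyd form of Thom's theorem \cite[\S17]{cf}. It says that if $f$ is a map from a closed smooth manifold $M$ to a finite complex $X$, and if all the numbers
\[
\langle w_{i_1}(M)\cdots w_{i_r}(M)\,f^*c,\,[M]\rangle,\qquad r\ge0,\quad c\in H^*(X),
\]
vanish, then $M$ bounds a compact smooth manifold over which $f$ extends.

Like any PL $5$-manifold, $V_1$ has a compatible smooth structure \cite{hm}. The Stiefel--Whitney classes of a closed manifold are homotopy invariants \cite[\S11]{ms}, so those of $V_1$ equal those of $V_0$ and are pulled back from $K$. A nonzero product of them thus has degree $\le2$, while a nonzero class $p^*c$ has degree $\le1$. Since $2+1<5$, all the numbers of $p:V_1\to S^1$ vanish. So $V_1$ bounds a compact smooth manifold $W$ over which $p$ extends. Discard any closed components of $W$, and extend a smooth triangulation of $V_1$ over $W$ \cite[\S10]{munkres}. This proves the claim.

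\paragraph{Hyperbolization.}
Let $W$ be any compact connected PL manifold with nonempty, connected, aspherical boundary. The relative hyperbolization of Davis, Januszkiewicz and Weinberger \cite[\S2]{djw} provides a compact PL manifold $H(W)$ and a map $g:H(W)\to W$ such that
\begin{enumerate}[\upshape (a)]
\item $g$ restricts to a PL homeomorphism $\partial H(W)\to\partial W$;
\item $H(W)$ is aspherical;
\item $\pi_1(\partial H(W))\to\pi_1(H(W))$ is injective.
\end{enumerate}
(These properties are collected in \cite[\S4, (A), (C1), (D1), (D2)]{bel} for the strict version of the procedure, which serves equally well here.)

\begin{proof}[Proof of the Main Theorem]
Let $B$ be the M\"obius band, let $W$ be the manifold found above with $\partial W=V_1$, and put
\[
P_0:=K\times B\times S^1\times S^1,\qquad P_1:=H(W).
\]
For $i=0,1$, the manifold $P_i$ is compact, PL and aspherical, and its boundary $V_i$ is $\pi_1$-injective. The map $p$ extends over $P_0$ as the last projection, and over $P_1$ as the composite $H(W)\to W\to S^1$. So $t_3$ is the restriction of a class $u_i\in H^1(P_i)$. Since $V_0$ and $V_1$ have the same underlying space, we can form the closed topological $6$-manifold
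\[
N:=P_0\cup(V\times I)\cup P_1 .
\]
By Whitehead's theorem, a double mapping cylinder of $\pi_1$-injective maps of aspherical complexes is aspherical \cite[Theorem 1B.11]{hatcher}. Thus $N$ is aspherical.

The Mayer--Vietoris coboundary for this decomposition is the composite
\[
\delta:H^k(V)\cong H^{k+1}(V\times I,V\times\partial I)\cong H^{k+1}(N,P_0\sqcup P_1)\to H^{k+1}(N).
\]
It commutes with $\sq$, because each of the three maps does. The PL structures of $P_0$ and $P_1$ lift the stable tangent bundle of $N$ to $\BPL$ over $P_0\sqcup P_1$. The obstruction to extending this lift lies in $H^4(N,P_0\sqcup P_1)$. By naturality, its image in $H^4(N)$ is $\Delta(N)$, and its restriction to $(V\times I,V\times\partial I)$ is the difference class $x$. Therefore
\[
\Delta(N)=\delta x\qquad\text{and}\qquad \sq\Delta(N)=\delta(\sq x).
\]

Suppose that $\delta(\sq x)=0$. By exactness, $\sq x=y_0|_V+y_1|_V$ for some classes $y_i\in H^4(P_i)$. Since $[V]$ maps to zero in both $H_5(P_0)$ and $H_5(P_1)$, we get
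\[
\langle t_3\,\sq x,[V]\rangle=\langle (u_0y_0)|_V,[V]\rangle+\langle (u_1y_1)|_V,[V]\rangle=0,
\]
contradicting \eqref{e:number}. Hence $\sq\Delta(N)\neq0$.

Finally, for $n\ge6$ consider the closed aspherical $n$-manifold $N\times T^{n-6}$. Its stable tangent bundle is pulled back from $N$ by the projection, which is injective on cohomology. So $\sq\Delta(N\times T^{n-6})\ne0$, and by (B) this manifold is not triangulable.
\end{proof}

\begin{remarks}
(a) The argument says nothing about $n=5$. The separating hypersurface would then be $4$-dimensional, and (A) does not apply to it.

(b) The group $\pi_1(N)$ contains $\zz^5$. With strict hyperbolization, the longer construction of \cite{dfl} also yields examples whose fundamental groups are word hyperbolic, and even virtually special, as Lafont and Ruffoni \cite{lr} have shown. We have not reproved these refinements of the Main Theorem.
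\end{remarks}

\begin{thebibliography}{99}

\bibitem{bel} I. Belegradek, \emph{Aspherical manifolds with relatively hyperbolic fundamental groups}, Geom. Dedicata \textbf{129} (2007), 119--144; arXiv:math/0509490.

\bibitem{bw} J. Block and S. Weinberger, \emph{On the generalized Nielsen realization problem}, Comment. Math. Helv. \textbf{83} (2008), 21--33.

\bibitem{cwy} S. Cappell, S. Weinberger and M. Yan, \emph{Closed aspherical manifolds with center}, J. Topol. \textbf{6} (2013), 1009--1018; arXiv:1108.2321.

\bibitem{cf} P. E. Conner and E. E. Floyd, \emph{Differentiable Periodic Maps}, Ergeb. Math. Grenzgeb. 33, Springer, 1964.

\bibitem{dfl} M. W. Davis, J. Fowler and J.-F. Lafont, \emph{Aspherical manifolds that cannot be triangulated}, Algebr. Geom. Topol. \textbf{14} (2014), 795--803; arXiv:1304.3730.

\bibitem{dj} M. W. Davis and T. Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. \textbf{34} (1991), 347--388.

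\bibitem{djw} M. W. Davis, T. Januszkiewicz and S. Weinberger, \emph{Relative hyperbolization and aspherical bordisms: an addendum to ``Hyperbolization of polyhedra''}, J. Differential Geom. \textbf{58} (2001), 535--541.

\bibitem{gsuniversal} D. Galewski and R. Stern, \emph{A universal $5$-manifold with respect to simplicial triangulations}, in: Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 345--350.

\bibitem{gsannals} D. Galewski and R. Stern, \emph{Classification of simplicial triangulations of topological manifolds}, Ann. of Math. \textbf{111} (1980), 1--34.

\bibitem{gromov} M. Gromov, \emph{Hyperbolic groups}, in: Essays in Group Theory, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{hm} M. W. Hirsch and B. Mazur, \emph{Smoothings of Piecewise Linear Manifolds}, Ann. of Math. Studies 80, Princeton Univ. Press, 1974.

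\bibitem{ks} R. C. Kirby and L. C. Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

\bibitem{lr} J.-F. Lafont and L. Ruffoni, \emph{Relative cubulation of relative strict hyperbolization}, with an appendix by D. Groves and J. Manning, J. London Math. Soc. (2025), doi:10.1112/jlms.70093.

\bibitem{mano} C. Manolescu, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

\bibitem{matumoto} T. Matumoto, \emph{Triangulation of manifolds}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 3--6.

\bibitem{ms} J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton Univ. Press, 1974.

\bibitem{munkres} J. R. Munkres, \emph{Elementary Differential Topology}, revised ed., Ann. of Math. Studies 54, Princeton Univ. Press, 1966.

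\bibitem{rudyak} Yu. B. Rudyak, \emph{Piecewise Linear Structures on Topological Manifolds}, World Scientific, 2016; arXiv:math/0105047.

\end{thebibliography}

\end{document}
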